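\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\numberwithin{equation}{section}
\title{A short derivation of the spin chains with fractional revival}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The classification by Genest, Vinet and Zhedanov of the $XX$ spin chains with fractional revival between their two ends is proved by elementary matrix algebra. At the revival time, the evolution operator is shown to vanish outside its two diagonals. The mirror symmetry of the chain and its central deformation are then read off from $2\times2$ blocks. The bi-lattice spectrum of the para-Krawtchouk models is obtained, for both parities of the length, by exchanging two bidiagonal factors. The proof is self-contained and uses neither the theory of perfect state transfer nor any special function identity.
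\end{abstract}

\section{Introduction}

A spin chain with well chosen couplings can carry an excitation from one end to the other under its own dynamics. This is perfect state transfer (PST) \cite{Kay}. It can also split the excitation coherently between the two ends and thereby entangle them. This is fractional revival (FR) at two sites. Chains with FR were constructed by modifying the centre of a chain with PST \cite{Kay,Dai,GVZletter}, and by shifting every other energy level of a mirror-symmetric chain \cite{BCB}. Genest, Vinet and Zhedanov \cite{GVZ} showed that the two mechanisms together account for all nearest-neighbour $XX$ chains with FR. Their generic model is a deformed para-Krawtchouk chain, and the other models follow from it by removing levels. Our purpose is to give a simpler proof of this classification.

The argument of \cite{GVZ} has two parts. The structural part finds the spectral weights of a chain with FR from the interlacing of zeros. It then calls on the inverse spectral theory of mirror-symmetric chains, computes the weights and polynomials of their deformations, and matches the two descriptions (see also \cite{GTVZ}). The explicit part is imported from \cite{VZpara}. There the bi-lattice spectrum is obtained for an even number of sites from the complementary Bannai--Ito polynomials and the Pfaff--Saalsch\"utz sum, and for an odd number by a Christoffel transform. Later treatments use a singular limit of the continuous Hahn polynomials \cite{BGVZ,Para}. Recently, Castillo and Gordillo-N\'u\~nez \cite{CG} have treated the para-Krawtchouk weights through a Pearson-type equation, and have derived the central deformation by constructing the orthogonal polynomials of a mixture of two functionals with common moments. Their setting is more general than the one needed for spin chains.

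We replace each part by one observation. First, locality can be applied from both ends of the chain. One end fixes the entries of the evolution operator above the antidiagonal, the other fixes those below it, and unitarity fixes the rest. Second, the para-Krawtchouk matrix has the form $DD^{\top}$, where $D^{\top}D$ is a shifted para-Krawtchouk matrix with one site fewer. Its spectrum follows by induction. No orthogonal polynomial has to be computed in either part.

The tools have precedents. Kay \cite{Kay} gives a direct proof that PST forces mirror symmetry, and pairs mirror sites as we do. A degree count from one end is used in \cite{CVZZ}. That revival from one site implies revival from the other is in \cite{Chan}, and that a perfect return at one end makes the whole chain periodic is noted in \cite{XKT}. Exchanging factors is the classical factorization method \cite{IH}, developed for Jacobi matrices in \cite{SVZ,OS}. The coefficients that make up $D$ appear in \cite{VZpara,BGVZ,Para}, and \cite{VZpara} remarks that the polynomials can be obtained from a periodic chain of Darboux transformations. Our contribution is the two-sided argument, together with an explicit induction step that serves as a complete proof of the spectrum.

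Section 2 sets up the model and proves the few facts on Jacobi matrices that are used. Section 3 states the classification. In Section 4 we find the evolution operator at the revival time, and in Section 5 we deduce the form of the chain and of its spectrum. Section 6 deals with the para-Krawtchouk models and the removal of levels, which completes the proof. Some further results of \cite{GVZ} are recovered in the conclusion.

\section{$XX$ spin chains and Jacobi matrices}

Consider $N+1\geq 2$ spins with Hamiltonian
\begin{align}
H=\frac12\sum_{\ell=1}^{N}J_{\ell}\,(\sigma^x_{\ell-1}\sigma^x_{\ell}+\sigma^y_{\ell-1}\sigma^y_{\ell})+\frac12\sum_{\ell=0}^{N}B_\ell\,(\sigma^z_\ell+1).
\end{align}
Let $\ket{\ell}$ be the state whose only spin up is at site $\ell$. On the span of these states, $H$ acts as the real symmetric matrix $J$ given by
\begin{align}
\label{J}
J\ket{\ell}=J_{\ell+1}\ket{\ell+1}+B_\ell\ket{\ell}+J_\ell\ket{\ell-1},\qquad J_0=J_{N+1}=0.
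\end{align}
We take $J_1,\dots,J_N>0$ and call such a $J$ a Jacobi matrix. Nothing is lost, since a zero coupling disconnects the two ends and signs can be absorbed in the basis vectors. Scalars will stand for multiples of the identity. The facts in this section are classical (see for instance \cite{dBG}).

Solving \eqref{J} for $\ket{\ell+1}$ shows inductively that
\begin{align}
\label{cyclic}
\ket{\ell}=\chi_\ell(J)\ket{0},\qquad \ell=0,\dots,N,
\end{align}
where $\chi_\ell$ is a real polynomial of degree $\ell$ with positive leading coefficient. Hence a matrix that commutes with $J$ is determined by its action on $\ket0$. Also, no eigenvector is orthogonal to $\ket0$, so the eigenvalues $\lambda_0<\dots<\lambda_N$ are simple. The normalized eigenvectors can be chosen with
\begin{align}
\label{eigvec}
\langle\ell|\lambda_s\rangle=\sqrt{w_s}\,\chi_\ell(\lambda_s),\qquad w_s>0,\qquad \sum_s w_s=1.
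\end{align}
The $w_s$ are called the weights of $J$.

Any increasing sequence $\lambda_s$ with positive weights $w_s$ of sum $1$ comes from exactly one Jacobi matrix. Indeed, orthonormalize $1,\lambda,\dots,\lambda^N$ for the scalar product $\sum_s w_sf(\lambda_s)h(\lambda_s)$. Multiplication by $\lambda$ is symmetric and raises the degree by one, so in the resulting basis it is a Jacobi matrix with the given data. There is no other, because \eqref{eigvec} forces the $\chi_\ell$ to be this orthonormal basis.

Locality enters as follows. Each factor $J$ moves an excitation by at most one site. For a polynomial $f$ of degree $\ell\leq N$ with leading coefficient $c$, we thus have
\begin{align}
\label{local}
\bra{k}f(J)\ket{N}=
\begin{cases}
0 & k+\ell<N,\\
c\,J_{k+1}\cdots J_N & k+\ell=N.
\end{cases}
\end{align}
Let $P(\lambda)=\prod_s(\lambda-\lambda_s)$. The choice $f(\lambda)=P(\lambda)/(\lambda-\lambda_s)$ has $f(J)=P'(\lambda_s)\ket{\lambda_s}\bra{\lambda_s}$, and \eqref{local} with $k=0$ gives
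\begin{align}
\label{corner}
w_s\,\chi_N(\lambda_s)=\epsilon_s\,\frac{J_1\cdots J_N}{|P'(\lambda_s)|},\qquad \epsilon_s=\operatorname{sign}P'(\lambda_s)=(-1)^{N-s}.
\end{align}

\section{A review of the classification}

The chain has FR at time $T>0$ if
\begin{align}
\label{FR}
e^{-iTJ}\ket0=\alpha\ket0+\beta\ket N,\qquad |\alpha|^2+|\beta|^2=1,\qquad \beta\neq0.
\end{align}
(For $\beta=0$ there is no transport, and by \eqref{cyclic} the equation only says that $e^{-iT\lambda_s}=\alpha$ for all $s$.) The amplitudes can be written in exactly one way as
\begin{align}
\label{angles}
\alpha=e^{i\varphi}(\sin2\sigma+i\cos2\sigma\sin2\tau),\qquad
\beta=ie^{i\varphi}\cos2\sigma\cos2\tau,\qquad |\sigma|,|\tau|<\frac\pi4,
\end{align}
with $\varphi$ real modulo $2\pi$. Indeed $e^{i\varphi}=-i\beta/|\beta|$, and $2\sigma,2\tau$ are spherical coordinates of the unit vector $(\alpha e^{-i\varphi},|\beta|)\in\mathbb{C}\times\mathbb{R}_{>0}$. The parameters of \cite{GVZ}, defined by $\alpha=e^{i\phi}\sin2\theta$ and $\beta=e^{i(\phi+\psi)}\cos2\theta$ with $|\theta|<\pi/4$, correspond to
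\begin{align}
\label{dictionary}
\varphi=\phi+\psi-\frac\pi2,\qquad \sin2\sigma=\sin2\theta\sin\psi,\qquad \tan2\tau=\tan2\theta\cos\psi.
\end{align}
We fix $T$, $\alpha$, $\beta$ and abbreviate $a=\sin2\tau$ and $b=\cos2\tau>0$.

The angle $\tau$ governs the shape of the chain. Let $Q_\tau$ be the symmetric involution that acts on each ordered pair $\ket{\ell},\ket{N-\ell}$ with $\ell<N/2$ by
\begin{align}
q_\tau=\begin{pmatrix}\sin2\tau&\cos2\tau\\ \cos2\tau&-\sin2\tau\end{pmatrix},
\end{align}
and that fixes $\ket{N/2}$ when $N$ is even. Thus $Q_0$ reverses the chain. Let $K$ be a mirror-symmetric Jacobi matrix, meaning that its entries satisfy $B_\ell=B_{N-\ell}$ and $J_\ell=J_{N+1-\ell}$. Its deformation $K^\tau$ is the Jacobi matrix obtained by the replacements
\begin{align}
\label{deform}
\begin{aligned}
(B_m,\,J_{m+1},\,B_{m+1})&\to(B_m+aJ_{m+1},\;bJ_{m+1},\;B_m-aJ_{m+1}), &\quad N&=2m+1,\\
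(J_m,\,J_{m+1})&\to J_m\,(\cos\tau+\sin\tau,\;\cos\tau-\sin\tau), & N&=2m.
\end{aligned}
\end{align}

The angle $\sigma$ governs the spectrum. We call a sequence $\lambda_0<\dots<\lambda_N$ admissible if
\begin{align}
\label{admissible}
e^{-iT\lambda_s}=e^{i\varphi}(\sin2\sigma+i\epsilon_s\cos2\sigma),\qquad s=0,\dots,N.
\end{align}
Introduce the bi-lattice $0,\delta,2,2+\delta,\dots$, that is
\begin{align}
\label{bilattice}
x_n(\delta)=\begin{cases}n&\text{$n$ even},\\ n-1+\delta&\text{$n$ odd},\end{cases}
\qquad \delta=1-(-1)^N\frac{4\sigma}{\pi}\in(0,2).
\end{align}
The right-hand side of \eqref{admissible} is $e^{i\varphi+i\epsilon_s(\pi/2-2\sigma)}$, so its value for odd $s$ is $e^{-i\pi\delta}$ times its value for even $s$. A sequence is therefore admissible exactly when $\lambda_0$ satisfies \eqref{admissible} and
\begin{align}
\label{subset}
\lambda_s=\lambda_0+\frac{\pi}{T}\,x_{n_s}(\delta),\qquad 0=n_0<n_1<\dots<n_N,\qquad n_s\equiv s \pmod 2.
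\end{align}

The para-Krawtchouk matrix $K_N(\delta)$ of \cite{VZpara} has the entries
\begin{align}
\label{odd}
B_\ell=\frac{N-1+\delta}{2},\qquad
J_\ell^2=\frac{\ell(N+1-\ell)}{4}\,\frac{(N+1-2\ell)^2-\delta^2}{(N+1-2\ell)^2-1}
\end{align}
for $N$ odd, and
\begin{align}
\label{even}
\begin{aligned}
B_\ell&=\frac{N-1+\delta}{2}+\frac{(\delta-1)(N+1)}{2\,((N-2\ell)^2-1)},\\
J_\ell^2&=\frac{\ell(N+1-\ell)}{4}\left(1-\frac{(\delta-1)^2}{(N+1-2\ell)^2}\right)
\end{aligned}
\end{align}
for $N$ even. Finally, the spectral surgery of \cite{VZpst} at two neighbouring eigenvalues $\mu,\mu'$ is the double Christoffel transform. It deletes these two eigenvalues, multiplies each remaining weight by the positive number $(\lambda_s-\mu)(\lambda_s-\mu')$, and renormalizes.

The main result of \cite{GVZ}, collected from its Sections 4 to 7, is the following theorem.
{\itshape
\begin{enumerate}[\upshape I.]
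\item A Jacobi matrix $J$ satisfies \eqref{FR} if and only if its spectrum is admissible and $J=K^\tau$ for a mirror-symmetric Jacobi matrix $K$. The matrices $K$ and $K^\tau$ are isospectral, and $J$ has the form $K^\tau$ if and only if
\begin{align}
\label{weights}
w_s\propto\frac{1+\epsilon_s\sin2\tau}{|P'(\lambda_s)|}.
\end{align}
When \eqref{FR} holds, there is revival on every pair of mirror sites:
\begin{align}
\label{U}
e^{-iTJ}=e^{i\varphi}(\sin2\sigma+i\cos2\sigma\;Q_\tau).
\end{align}
\item Each admissible sequence is the spectrum of exactly one Jacobi matrix satisfying \eqref{FR}.
\item When $n_s=s$ in \eqref{subset}, this matrix is $K^\tau$ with $K=\lambda_0+\frac{\pi}{T}K_N(\delta)$.
\item Every other chain satisfying \eqref{FR} is obtained by surgeries from a longer chain of the type in {\upshape III}.
\end{enumerate}
}

\section{The evolution operator at the revival time}

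Let $Q$ be a real symmetric matrix such that
\begin{align}
\label{hyp}
QJ=JQ,\qquad Q^2=1,\qquad (Q-a)\ket0=b\ket N.
\end{align}
By \eqref{cyclic}, $(Q-a)\ket{\ell}=b\,\chi_\ell(J)\ket N$. According to \eqref{local}, the entries of $Q-a$ are then zero above the antidiagonal ($k+\ell<N$) and positive on it.

Multiplying the last equation of \eqref{hyp} by $Q+a$ and using $1-a^2=b^2$, we get
\begin{align}
(Q+a)\ket N=b\ket0.
\end{align}
The same reasoning, with the sites numbered from the other end, shows that the entries of $Q+a$ are zero below the antidiagonal.

Hence $Q$ vanishes outside its two diagonals. Its diagonal entries are $a$ for $\ell<N/2$ and $-a$ for $\ell>N/2$. Its columns are unit vectors, so the positive antidiagonal entry of each of these columns is $b$. For $N$ even, the central entry is $\pm1$ and exceeds $a$, so it is $1$. We have shown that
\begin{align}
\label{rigid}
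\text{\itshape a real symmetric matrix satisfying \eqref{hyp} is equal to $Q_\tau$.}
\end{align}

Assume now that \eqref{FR} holds, and write
\begin{align}
e^{-i\varphi}e^{-iTJ}=X+iY,\qquad X=\cos(TJ+\varphi),\qquad Y=-\sin(TJ+\varphi).
\end{align}
The matrices $X$ and $Y$ are real and symmetric, they commute with $J$, and $X^2+Y^2=1$. In view of \eqref{angles}, taking real and imaginary parts gives
\begin{align}
X\ket0=\sin2\sigma\,\ket0,\qquad Y\ket0=\cos2\sigma\,\big(a\ket0+b\ket N\big).
\end{align}
The first equation and \eqref{cyclic} imply $X=\sin2\sigma$, whence $Y^2=\cos^22\sigma$. So $Y/\cos2\sigma$ satisfies \eqref{hyp} and equals $Q_\tau$, which is \eqref{U}. Conversely, \eqref{U} applied to $\ket0$ is \eqref{FR}. \emph{The revival condition \eqref{FR} is thus equivalent to the operator identity \eqref{U}.}

\section{Isospectral deformations and spectral conditions}

Identity \eqref{U} requires $J$ to commute with $Q_\tau$. We show that for any Jacobi matrix the following four properties are equivalent:
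\begin{enumerate}[(a)]
\item $J$ commutes with $Q_\tau$;
\item $J=K^\tau$ for a mirror-symmetric Jacobi matrix $K$;
\item the weights have the form \eqref{weights};
\item $Q_\tau\ket{\lambda_s}=\epsilon_s\ket{\lambda_s}$ for all $s$.
\end{enumerate}

To compare (a) and (b), group the sites in pairs $(\ell,N-\ell)$, leaving the middle site alone if $N$ is even. Away from the centre, the nonzero blocks of $J$ are $\operatorname{diag}(B_\ell,B_{N-\ell})$ within a pair and $\operatorname{diag}(J_\ell,J_{N+1-\ell})$ between consecutive pairs. At the centre one finds
\begin{align}
\label{centre}
\begin{pmatrix}B_m&J_{m+1}\\J_{m+1}&B_{m+1}\end{pmatrix}\quad(N=2m+1),\qquad\qquad
\begin{pmatrix}J_m\\J_{m+1}\end{pmatrix}\quad(N=2m),
\end{align}
where the column links the last pair to the middle site. Property (a) says that each $2\times2$ block commutes with $q_\tau$, that is, is a linear combination of $1$ and $q_\tau$, and that the column is fixed by $q_\tau$. Since $b>0$, this means that the blocks away from the centre are scalar and that \eqref{centre} takes the form
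\begin{align}
\label{centre2}
u+v\,q_\tau\quad(N=2m+1),\qquad\qquad
v\begin{pmatrix}\cos\tau+\sin\tau\\ \cos\tau-\sin\tau\end{pmatrix}=v\,q_{\tau/2}\begin{pmatrix}1\\1\end{pmatrix}\quad(N=2m),
\end{align}
with $u$ real and $v>0$. Setting $\tau=0$ in \eqref{centre2} while keeping all other entries gives a mirror-symmetric Jacobi matrix $K$, and \eqref{centre2} is then precisely the rule \eqref{deform}. So (a) and (b) are equivalent. Moreover $q_{\tau/2}\,q_0\,q_{\tau/2}=q_\tau$, so that
\begin{align}
K^\tau=Q_{\tau/2}\,K\,Q_{\tau/2}
\end{align}
has the same spectrum as $K$.

Suppose next that (a) holds. The spectrum being simple, $Q_\tau\ket{\lambda_s}=\eta_s\ket{\lambda_s}$ with $\eta_s=\pm1$. The scalar product of $(Q_\tau-a)\ket0=b\ket N$ with $\ket{\lambda_s}$ gives
\begin{align}
\label{chiN}
b\,\chi_N(\lambda_s)=\eta_s-a.
\end{align}
As $|a|<1$, a comparison of signs with \eqref{corner} shows that $\eta_s=\epsilon_s$. Since $(\epsilon_s-a)(1+\epsilon_sa)=\epsilon_sb^2$, equation \eqref{corner} then yields (c).

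Suppose that (c) holds. The same identity and \eqref{corner} give $\epsilon_s-a=b'\chi_N(\lambda_s)$ for some constant $b'>0$. Define $Q$ by $Q\ket{\lambda_s}=\epsilon_s\ket{\lambda_s}$. It is a real symmetric involution that commutes with $J$, and $Q-a=b'\chi_N(J)$. Hence $Q\ket0=a\ket0+b'\ket N$, and taking norms gives $b'=b$. By \eqref{rigid}, $Q=Q_\tau$, which is (d). Finally, (d) clearly implies (a).

If \eqref{FR} holds, then so does \eqref{U}, and with it (a) to (d). Applying \eqref{U} to $\ket{\lambda_s}$ gives \eqref{admissible}. Conversely, if (b) holds and the spectrum is admissible, then by (d) the two sides of \eqref{U} agree on every eigenvector. \emph{This proves} I. For an admissible spectrum, I says that \eqref{FR} is equivalent to prescribing the positive weights \eqref{weights}. By Section 2, exactly one Jacobi matrix has these data. \emph{This proves} II.

\section{The bi-lattice models by factorization}

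We now find the spectrum of $K_N(\delta)$ for all $N\geq0$ and all $0<\delta<2$. For an integer $k$, let $[k]$ be the odd one of the two numbers $k-1$ and $k$, and set
\begin{align}
g(k)=1+\frac{\delta-1}{[k]}>0.
\end{align}
Two properties of $g$ are needed. First, $[1-k]=-[k]$, so that replacing $\delta$ by $2-\delta$ turns $g(k)$ into $g(1-k)$. Second,
\begin{align}
\label{g}
k\,g(k)+(2-k)\,g(2-k)=2\delta.
\end{align}
Indeed, $k/[k]+(2-k)/[2-k]$ equals $1+1$ for $k$ odd and $\frac{k}{k-1}+\frac{k-2}{k-1}=2$ for $k$ even.

Put
\begin{align}
A_\ell=\frac{N-\ell}{2}\,g(N-2\ell),\qquad C_\ell=A_{N-\ell}=\frac{\ell}{2}\,g(2\ell-N).
\end{align}
Substitution shows that \eqref{odd} and \eqref{even} both read
\begin{align}
B_\ell=A_\ell+C_\ell,\qquad J_\ell^2=A_{\ell-1}C_\ell.
\end{align}
In particular, $K_N(\delta)$ is a mirror-symmetric Jacobi matrix. Since $A_N=C_0=0$, it factors for $N\geq1$ as $K_N(\delta)=DD^{\top}$, where $D$ is the $(N+1)\times N$ matrix with columns
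\begin{align}
\sqrt{A_\ell}\,\ket{\ell}+\sqrt{C_{\ell+1}}\,\ket{\ell+1},\qquad \ell=0,\dots,N-1.
\end{align}
The reversed product $D^{\top}D$ is tridiagonal, with diagonal entries $A_\ell+C_{\ell+1}$ and couplings $\sqrt{A_\ell C_\ell}$. Let primes refer to $K_{N-1}(2-\delta)$, and write $k=N-2\ell$. The first property of $g$ gives
\begin{align}
A'_\ell=\frac{N-1-\ell}{2}\,g(2-k),\qquad C'_\ell=\frac{\ell}{2}\,g(k).
\end{align}
With \eqref{g}, it follows that
\begin{align}
\begin{aligned}
&A_\ell C_\ell=\frac{\ell(N-\ell)}{4}\,g(k)\,g(-k)=A'_{\ell-1}C'_\ell,\\
&(A_\ell-C'_\ell)+(C_{\ell+1}-A'_\ell)=\frac k2\,g(k)+\frac{2-k}{2}\,g(2-k)=\delta.
\end{aligned}
\end{align}
We have thus obtained
\begin{align}
\label{exchange}
DD^{\top}=K_N(\delta),\qquad D^{\top}D=\delta+K_{N-1}(2-\delta).
\end{align}
The eigenvalues of $DD^{\top}$ are those of $D^{\top}D$ together with one extra $0$. Now $K_0(\delta)=0$, and $\delta+x_n(2-\delta)=x_{n+1}(\delta)$. By induction on $N$, the spectrum of $K_N(\delta)$ is $x_0(\delta),\dots,x_N(\delta)$.

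The deformation $K^\tau$ of $K=\lambda_0+\frac\pi TK_N(\delta)$ therefore has the spectrum \eqref{subset} with $n_s=s$. By I it satisfies \eqref{FR}, and by II it is the only such chain with that spectrum. \emph{This proves} III.

Consider finally any chain satisfying \eqref{FR}, with spectrum \eqref{subset}. Since $n_N\equiv N \pmod 2$, the full sequence $\lambda_0+\frac\pi Tx_n(\delta)$, $0\leq n\leq n_N$, is admissible for $n_N+1$ sites and the same $T,\alpha,\beta$. Take the chain that III attaches to it. The unwanted levels come in runs of even length $n_{s+1}-n_s-1$, so they can be removed in neighbouring pairs. Removing such a pair $\mu,\mu'$ preserves the sign $\epsilon_s$ of every remaining level and divides $|P'(\lambda_s)|$ by $(\lambda_s-\mu)(\lambda_s-\mu')$. Each surgery hence preserves the form \eqref{weights} of the weights. The final chain has the same spectrum and weights as the given one, and so coincides with it. \emph{This proves} IV.

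\section{Conclusion}

The classification of the $XX$ chains with FR at two sites has been reduced to two facts. One is the rigidity statement \eqref{rigid}, which determines the evolution operator. The other is the exchange relation \eqref{exchange}, which determines the para-Krawtchouk spectrum. The general amplitudes were treated in one step, and the special cases of \cite{GVZ} follow from \eqref{dictionary}. The case $\psi=0$ has $\sigma=0$ and gives the deformations of chains with PST. The case $\psi=\pi/2$ has $\tau=0$ and gives the mirror-symmetric chains. The usual criterion for PST is the case $\sigma=\tau=0$.

The accompanying formulas of \cite{GVZ} are also quickly recovered. By \eqref{chiN}, $\chi_N(\lambda_s)$ alternates between $\gamma=(1-a)/b$ and $-1/\gamma$, where $\gamma-1/\gamma=-2\tan2\theta\cos\psi$. More generally, let $\chi_\ell$ and $\chi^K_\ell$ be the polynomials of $K^\tau$ and $K$. They agree for $\ell<N/2$, because the entries changed in \eqref{deform} do not enter them. For such $\ell$, property (d) for the two matrices gives $a\chi_\ell+b\chi_{N-\ell}=\epsilon_s\chi_\ell=\chi^K_{N-\ell}$ at each of the $N+1$ points $\lambda_s$. Therefore
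\begin{align}
\cos2\tau\;\chi_{N-\ell}=\chi^K_{N-\ell}-\sin2\tau\;\chi^K_\ell
\end{align}
identically. As for later times, \eqref{U} gives for every positive integer $M$
\begin{align}
e^{-iMTJ}=e^{iM\varphi}\big(\cos M\kappa+i\sin M\kappa\;Q_\tau\big),\qquad \kappa=\frac\pi2-2\sigma.
\end{align}
Here $\kappa=\pi\delta/2$ for $N$ even and $\kappa=\pi-\pi\delta/2$ for $N$ odd. A chain with FR at time $T$ thus has PST at time $MT$ exactly when $\tau=0$ and $M\delta$ is an odd integer.

\end{document}
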